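\documentclass[a4paper,12pt]{scrartcl}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{mainthm}{Main~Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{corollary*}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{notation}{Notation}
\numberwithin{equation}{section}

\DeclareMathOperator{\nul}{null}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\crx}{crx}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\CI}{\mathcal C}
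\newcommand{\fm}{\mathfrak m}
\newcommand{\fg}{\mathfrak g}

\title{Vassiliev derivatives of the Jones and $\mathfrak{sl}_N$ polynomials and their application to link concordance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Jones nullity of a link is the order of the zero of its Jones polynomial at $t=-1$, and there is an analogous nullity for the $\mathfrak{sl}_N$ polynomial.
Eisermann proved that ribbon links have maximal Jones nullity.
He asked whether this remains true for $\mathfrak{sl}_N$, and whether the nullities are concordance invariants.
We answer both questions in the negative, and we determine the least nullity in every concordance class for all primes $N\neq3$.
For $N=2$, it is the least order at $t=-1$ of the Vassiliev derivatives at the singular links which smooth to the given link.
To prove this, we remove the cyclotomic factors from the derivatives and show that the remaining factors generate an ideal which is a concordance invariant.
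For $N\ge5$, the least nullity is $0$ or $1$ and is determined by the Alexander polynomial. For $N=3$, it is at most $2$.
\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

In this paper, we study how the nullities of the Jones and $\mathfrak{sl}_N$ polynomials change under link concordance.
These nullities were introduced by Eisermann~\cite{Eisermann} as quantum analogues of the nullity of a Seifert form, which is a classical concordance invariant.
We show that they do not share this invariance, and we describe the part of them that does.
Throughout, links are nonempty and oriented unless otherwise stated, and surfaces and concordances are smooth.

For $N\ge2$, the $\mathfrak{sl}_N$ polynomial $V_N(L)\in\mathbb Z[q^{\pm1}]$ is determined by the value $1$ on the unknot $O$ and the relation
\begin{equation}\label{eq:skein}
q^{-N}V_N(L_+)-q^NV_N(L_-)=(q^{-1}-q)V_N(L_0).
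\end{equation}
The $n$-component unlink has $V_N(O^n)=[N]^{n-1}$, where $[N]=(q^N-q^{-N})/(q-q^{-1})$.
The Jones polynomial is $V=V_2$, with $t=q^2$.
For a prime $N$, the \emph{nullity} $\nul V_N(L)$ is the largest integer $r$ such that $[N]^r$ divides $V_N(L)$.
It equals the order of $V_N(L)$ at any $2N$-th root of unity other than $\pm1$, and it is at most $n-1$ for an $n$-component link \cite[Section~2]{Eisermann}.
Eisermann discovered that this number knows about ribbon disks.

\begin{theorem*}[{\cite[Theorem~1]{Eisermann}}]
Every $n$-component ribbon link $L$ satisfies $\nul V(L)=n-1$.
\end{theorem*}

Among the problems in Section~7 of his paper are the following two.
\begin{enumerate}[label=\upshape(\Alph*)]
\item\label{Q:conc} Do concordant links have the same nullity $\nul V_N$? (This is Question~7.10 there.)
\item\label{Q:slN} Is $V_N(L)$ divisible by $V_N(O^n)$ for every $n$-component ribbon link $L$, at least if $N$ is prime?
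\end{enumerate}

We approach them through Vassiliev theory.
A link invariant $v$ extends to singular links by taking, at each double point, the value at the positive resolution minus the value at the negative one \cite{BirmanLin}.
On singular links with $d$ double points, the extension is the \emph{$d$-th Vassiliev derivative} $v^{(d)}$.
Yoshida~\cite{Yoshida} showed that the first derivative of Khovanov homology is assembled from two copies of a small complex, the \emph{crux complex}.
It is spanned by the states in which both branches at the double point lie on one circle.
On Euler characteristics, this writes $V^{(1)}$ as the product of $1-t^3$ and a sum over those states.
He then computed the homology of twist knots by adding up derivatives.

Similarly, we remove the cyclotomic factor from a derivative, and use what remains to compare links.
We call the remaining factor the \emph{crux polynomial}.
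Our observation is that crux polynomials measure the effect of concordances as well as that of crossing changes.
Say that a singular link \emph{smooths to} $L$ if the oriented smoothing of all its double points gives $L$.
The crux polynomials of these singular links generate an ideal, and we prove that this ideal is a concordance invariant (Theorem~\ref{theo:invariance}).
This leads to the first result.

\begin{mainthm}[Theorem~\ref{theo:minimum}]\label{main:min}
For every link $L$,
\[
\min\bigl\{\nul V(L')\bigm|L'\text{ is concordant to }L\bigr\}
=\min_D\ \ord_{t=-1}V^{(d)}(D),
\]
where $D$ runs over the singular links which smooth to $L$, and $d\ge0$ is the number of double points of $D$.
\end{mainthm}

Thus Question~\ref{Q:conc} for $N=2$ asks whether a derivative can vanish to lower order than the polynomial itself.
This already happens for a first derivative.

\begin{mainthm}[Theorem~\ref{theo:example}]\label{main:example}
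The closure of the $3$-braid $(\sigma_1\sigma_2)^6\sigma_1^{-12}$ has Jones nullity $2$, and it is concordant to a link of Jones nullity $1$.
For each $k\ge1$, there is a concordance class on which the Jones nullity takes all the values $k,k+1,\dots,2k$.
\end{mainthm}

For $N\ge3$, higher derivatives show that almost nothing of the nullity survives.
We write $\Delta_L$ for the one-variable Alexander polynomial.

\begin{mainthm}[Theorem~\ref{theo:slN}]\label{main:slN}
Let $L$ be a link and $N$ an odd prime.
If $N\ge5$, the least value of $\nul V_N$ on the concordance class of $L$ is $0$ when $\Delta_L(e^{2\pi i/N})\neq0$ and $1$ otherwise.
If $N=3$, it is at most $2$.
\end{mainthm}

The same computation answers Question~\ref{Q:slN}, also for composite $N$.

\begin{corollary*}[Corollary~\ref{cor:ribbon}]
For every $N\ge3$ and $n\ge4$, there is an $n$-component ribbon link $L$ such that $V_N(O^n)$ does not divide $V_N(L)$.
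If $N$ does not divide $24$, there is also one with three components.
\end{corollary*}

Hence the answer to \ref{Q:conc} is negative for every prime $N$, and the answer to \ref{Q:slN} is negative for every $N\ge3$.
We do not determine the exact least nullity for $N=3$; see Remark~\ref{rem:open}.

The closest earlier work is \cite{Eisermann}, from which we take the idea of expanding band moves in the Kauffman bracket.
The induction there follows a ribbon surface in one direction.
The new step here is to go backwards along a ribbon concordance, which we do by Nakayama's lemma in a $2$-adic local ring.
Du~Preez, Silva, Yu and Gong~\cite{REU} compare Eisermann's condition with the rank of the Alexander module, and they report a counterexample to one of his questions.
We claim no novelty for the fact, implied by Main Theorem~\ref{main:example}, that the Jones and Seifert nullities can differ.
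The formula for closed $3$-braids that we use goes back to Jones and Birman \cite{Birman,Jones}.
The proof of Main Theorem~\ref{main:slN} uses the $\mathfrak{gl}_N$ weight system \cite{BarNatan}, and its links are modeled on the known relation between wheel diagrams, ribbon presentations and concordance \cite{HKS,GL}.

We proceed as follows.
Section~\ref{sec:crux} introduces crux polynomials and describes the ideal they generate in terms of bands.
Its concordance invariance is the subject of Section~\ref{sec:invariance}.
In Section~\ref{sec:Jones}, we deduce Main Theorems~\ref{main:min} and~\ref{main:example}.
The $\mathfrak{sl}_N$ polynomials are treated in Section~\ref{sec:slN}.

\section{Crux polynomials via band surgeries}\label{sec:crux}

We begin by factoring the Vassiliev derivatives of the Jones polynomial.
We then translate the result into the language of bands, which is better suited to concordances.

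\subsection{Derivatives of the Jones polynomial}

\begin{notation}
Put
\[
\delta=-A^2-A^{-2},\qquad z=A^2-A^{-2},\qquad t=A^{-4}.
\]
We normalize the Kauffman bracket \cite{Kauffman} by $\br\varnothing=1$, so that $\delta$ divides the bracket of every nonempty diagram.
If $D$ is a diagram of $L$ with writhe $w$, then
\[
J(L)\coloneqq(-A^3)^{-w}\br D=\delta V(L).
\]
We work in the Noetherian local domain
\[
R=\mathbb Z[A^{\pm1}]_{(2,A-1)},
\]
whose maximal ideal is denoted by $\fm$.
Both $\delta$ and $z$ lie in $\fm$.
The element $\delta=-A^{-2}(A^4+1)$ is prime, and $\ord$ denotes the $\delta$-adic valuation, that is, the order at $t=-1$.
Thus $\ord z=0$ and $\nul V(L)=\ord J(L)-1$.
The order of an ideal is the least order of its elements.

For an unoriented link $L$, we write $\br L$ for the bracket of any diagram.
It is well defined up to a factor $\pm A^m$, which is congruent to $1$ modulo $\fm$.
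\end{notation}

Let $D$ be a singular link diagram with set of double points $X$.
For $S\subset X$, let $D_S$ be the diagram obtained by the unoriented smoothing at the points of $S$ and the oriented smoothing at the others.
Thus $D$ smooths to $D_\varnothing$.

\begin{definition}
The \emph{crux polynomial} of $D$ is
\[
\crx(D)=\sum_{S\subset X}(-\delta)^{|S|}\br{D_S}.
\]
\end{definition}

The second part of the next lemma explains the name.
It is the decategorified form of the main theorem of \cite{Yoshida}.

\begin{lemma}\label{lem:derivative}
Let $D$ have $d$ double points, and let $w$ be the sum of the signs of its crossings.
\begin{enumerate}[label=\upshape(\arabic*)]
\item We have $J^{(d)}(D)=(-A^3)^{-w}z^d\crx(D)$. In particular, $\ord J^{(d)}(D)=\ord\crx(D)$.
\item If $d=1$, then $\crx(D)$ is the product of the unit $1-\delta^2\in R$ and the part of the state sum for $\br{D_\varnothing}$ in which the two arcs at the double point lie on the same circle.
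\end{enumerate}
\end{lemma}
\begin{proof}
Write $\br0$ and $\br\infty$ for the oriented and unoriented smoothings at one double point.
Including the writhe correction, the difference of the two resolutions is
\[
(-A^3)^{-1}\bigl(A\br0+A^{-1}\br\infty\bigr)-(-A^3)\bigl(A^{-1}\br0+A\br\infty\bigr)
=z\bigl(\br0-\delta\br\infty\bigr).
\]
Applying this at every double point proves (1).

For (2), fix a state of the crossings.
If the two arcs lie on different circles, the unoriented smoothing merges them, and the state contributes zero to $\br0-\delta\br\infty$.
Otherwise it splits their circle in two, so the contribution of the state is multiplied by $1-\delta^2$.
\end{proof}

\subsection{Bands and concordances}

A \emph{band} on a link $L$ is an embedded rectangle which meets $L$ exactly in two opposite sides, its \emph{feet}.
No condition on orientations is imposed.
For a finite set $B$ of disjoint bands, $L_B$ denotes the unoriented link obtained by replacing the feet of each band with its other two sides.

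Successive band surgeries can be made simultaneous.
Indeed, given a band on $L_B$, slide its feet off the sides of $B$, and push its intersections with $B$ out through the feet of $B$, which are no longer part of the link.
The result is a band on $L$ disjoint from $B$.

\begin{definition}
We write $L\le L'$ if $L'$ is obtained from the split union $L\sqcup O^k$ by surgery along $k$ disjoint bands such that the following graph is a tree: it has one vertex for the whole of $L$, one vertex for each new circle, and one edge for each band.
\end{definition}

In this case there is a ribbon concordance between $L$ and $L'$.
The following fact is standard.

\begin{lemma}\label{lem:zigzag}
If $L_0$ and $L_1$ are concordant, there is a link $L$ with $L_0\le L$ and $L_1\le L$.
\end{lemma}
\begin{proof}
Put the concordance in normal form \cite{KSS}.
Starting from $L_0$, it consists of $k$ births, then $k+l$ saddles along disjoint bands, and then $l$ deaths.
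The saddles may be performed in any order.
Since each component of the concordance meets $L_0$, some $k$ of the bands join the new circles to $L_0$ along a tree.
Perform these first and call the result $L$.
Then $L_0\le L$, and the surface between $L_0$ and $L$ is a union of annuli.
Hence so is the rest of the concordance.
Read from $L_1$, it has $l$ births, $l$ saddles and no deaths, and each of its components meets $L_1$.
Therefore $L_1\le L$.
\end{proof}

\subsection{The crux ideal}

\begin{definition}
The \emph{crux ideal} $\CI(L)\subset R$ is generated by the polynomials $\crx(D)$, where $D$ runs over the diagrams of all singular links which smooth to $L$.
This includes the diagrams of $L$ itself.
\end{definition}

\begin{proposition}\label{prop:bands}
The ideal $\CI(L)$ is generated by the elements $\delta^{|B|}\br{L_B}$, where $B$ runs over all finite sets of disjoint bands on $L$.
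In particular, it does not depend on the orientation of $L$, and
\begin{equation}\label{eq:monotone}
\delta^{|B|}\,\CI(L_B)\subset\CI(L).
\end{equation}
\end{proposition}
\begin{proof}
Call a band \emph{incoherent} if its feet point in the same direction once the band is shrunk to a small square.
Shrinking a set $B$ of incoherent bands to points gives a singular link $D$ which smooths to $L$, with $D_S=L_S$ for $S\subset B$.
Every singular link which smooths to $L$ arises in this way.
So $\crx(D)$ is a combination of the proposed generators.

Conversely, for $T\subset B$ let $D^T$ be the diagram in which the double points in $T$ are kept and the others receive the oriented smoothing.
By inclusion and exclusion,
\[
(-\delta)^{|B|}\br{L_B}=\sum_{T\subset B}(-1)^{|B\setminus T|}\crx(D^T)\in\CI(L).
\]
Now suppose that $B$ contains a coherent band $b$.
Let $B'$ be obtained by adding a half twist to $b$, which makes it incoherent.
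Expanding the new crossing gives
\[
\br{L_{B'}}=A^{\pm1}\br{L_B}+A^{\mp1}\br{L_{B\setminus\{b\}}}.
\]
By induction on the number of coherent bands, $\delta^{|B|}\br{L_B}\in\CI(L)$ for every $B$.

The inclusion \eqref{eq:monotone} follows because successive surgeries can be made simultaneous.
\end{proof}

\section{Concordance invariance}\label{sec:invariance}

This section is devoted to the following result.

\begin{theorem}\label{theo:invariance}
Concordant links have the same crux ideal.
\end{theorem}

The proof has three steps, each carried out modulo $\fm$.
Note that the class of a generator $\delta^{|B|}\br{L_B}$ in $\CI(L)/\fm\CI(L)$ does not depend on the choice of a diagram.

\subsection{Passing a band across a strand}

We describe local pictures in the Temperley--Lieb algebra on three strands.
Its generators are $e_1$ and $e_2$, a crossing is $\sigma_i=A+A^{-1}e_i$, and products are read from bottom to top.

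\begin{lemma}\label{lem:pass}
Let $B$ be a set of disjoint bands on $L$.
Let $B'$ be obtained from $B$ by passing one band across a strand of $L$, away from the feet.
Then
\[
\delta^{|B|}\br{L_B}\equiv\delta^{|B|}\br{L_{B'}}\pmod{\fm\CI(L)}.
\]
\end{lemma}
\begin{proof}
Let $b\in B$ be the band which moves.
The two links have diagrams which agree outside a disk, and inside it they are $\sigma_2\sigma_1$ and $\sigma_2^{-1}\sigma_1^{-1}$, in some order.
The sides of $b$ are the strands which start at the first two bottom points.
We have
\[
\sigma_2\sigma_1=A^2+e_1+e_2+A^{-2}e_2e_1,\qquad
\sigma_2^{-1}\sigma_1^{-1}=A^{-2}+e_1+e_2+A^2e_2e_1,
\]
and hence
\begin{equation}\label{eq:pass}
\sigma_2\sigma_1-\sigma_2^{-1}\sigma_1^{-1}
=z(1-e_2e_1)
=A^{-2}z\,\bigl(\sigma_2\sigma_1-e_1-e_2+\delta\,e_2e_1\bigr).
\end{equation}

Filling the disk with $e_1e_2$ cuts $b$ in two.
Both pieces retract, so this filling gives the link $M=L_{B\setminus\{b\}}$.
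Each of the tangles $\sigma_2\sigma_1$, $e_1$ and $e_2$ is obtained from $e_1e_2$ by one band surgery, and $e_2e_1$ is obtained from $e_1$ by one more.
Therefore $\delta$ times the last parenthesis in \eqref{eq:pass} evaluates to an element of $\CI(M)$.
By \eqref{eq:monotone}, the difference of the two sides of the asserted congruence lies in
\[
z\,\delta^{|B|-1}\CI(M)\subset z\,\CI(L)\subset\fm\CI(L).\qedhere
\]
\end{proof}

The order of $z$ is zero, so \eqref{eq:pass} alone says nothing about nullities.
It becomes useful because $z$ is not a unit of $R$.

\subsection{Split unknots}

\begin{lemma}\label{lem:split}
For every link $L$, we have $\CI(L\sqcup O)=\delta\,\CI(L)$.
In particular, $\CI(O^m)=\delta^mR$.
\end{lemma}
\begin{proof}
Put $I=\CI(L\sqcup O)$.
Taking bands on $L$ which avoid a ball around $O$, we see that $\delta\,\CI(L)\subset I$.
By Nakayama's lemma, it remains to show that each generator
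\[
g=\delta^{|B|}\br{(L\sqcup O)_B}
\]
lies in $\delta\,\CI(L)+\fm I$.

Let $E$ be a disk bounded by $O$ and disjoint from $L$.
An intersection of a band with the interior of $E$ can be removed by passing the band across $O$.
By Lemma~\ref{lem:pass}, we may therefore assume that no band meets the interior of $E$.

Suppose that some band $b\in B$ joins $O$ to $L$.
Surgery along $b$ gives a link isotopic to $L$, by an isotopy across $b\cup E$.
So $(L\sqcup O)_B$ is obtained from $L$ by $|B|-1$ band surgeries, and $g\in\delta\,\CI(L)$.

Otherwise $B=B_1\cup B_2$, where the bands in $B_1$ have both feet on $L$ and those in $B_2$ have both feet on $O$.
The link $M=L_{B_1}$ is disjoint from $E$.
By passing the bands of $B_2$ across strands of $M$, we can move them into a ball around $E$ which misses $M$.
Apply Lemma~\ref{lem:pass} to the link $M\sqcup O$ and multiply by $\delta^{|B_1|}$.
In view of \eqref{eq:monotone}, this gives
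\[
g\equiv\delta^{|B_1|}\br M\cdot\delta^{|B_2|}\br{M'}\pmod{\fm I},
\]
where $M'$ is the nonempty link in the ball.
The right hand side lies in $\delta\,\CI(L)$, since $\delta$ divides $\br{M'}$.

Finally, $\CI(O)=\delta R$ because $\br O=\delta$ and every generator is divisible by $\delta$.
The last assertion follows by induction.
\end{proof}

\subsection{Ribbon concordances}

\begin{lemma}\label{lem:ribbon}
If $M\le M'$, then $\CI(M')\subset\CI(M)$ and
\[
\br{M'}\equiv\br M\pmod{\fm\CI(M)}.
\]
\end{lemma}
\begin{proof}
Let $M'$ be obtained from $M\sqcup O^k$ by $k$ bands.
By \eqref{eq:monotone} and Lemma~\ref{lem:split},
\[
\delta^k\CI(M')\subset\CI(M\sqcup O^k)=\delta^k\CI(M),
\]
which gives the inclusion.
Likewise, dividing the congruence of Lemma~\ref{lem:pass} by $\delta^k$, we see that the class of $\br{M'}$ in $\CI(M)/\fm\CI(M)$ is unchanged when a band passes across a strand of $M\sqcup O^k$.

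We prove the congruence by induction on $k$, the case $k=0$ being trivial.
If $k\ge1$, one of the new circles is a leaf of the tree, so it carries exactly one foot, say of the band $b$.
It bounds a disk $E$ disjoint from the other components of $M\sqcup O^k$.
Passing bands across $\partial E$, we arrange that no band meets the interior of $E$.
Now $b\cup E$ retracts by an isotopy.
What remains is obtained from $M\sqcup O^{k-1}$ by $k-1$ bands forming a tree, and the induction hypothesis applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:invariance}]
By Lemma~\ref{lem:zigzag}, it suffices to treat the case $L\le L'$.
Let $L'=(L\sqcup O^k)_C$, where $C$ is a set of $k$ bands forming a tree.
We know that $\CI(L')\subset\CI(L)$.

Take a generator $\delta^{|B|}\br{L_B}$ of $\CI(L)$.
After an isotopy, $B$ misses a ball containing $O^k$ and is disjoint from $C$.
Then $B$ is also a set of bands on $L'$, and $L_B\le L'_B$.
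Apply Lemma~\ref{lem:ribbon} to this pair and multiply by $\delta^{|B|}$.
Using \eqref{eq:monotone}, we obtain
\[
\delta^{|B|}\br{L_B}\equiv\delta^{|B|}\br{L'_B}\pmod{\fm\CI(L)}.
\]
The right hand side belongs to $\CI(L')$.
Hence $\CI(L)=\CI(L')+\fm\CI(L)$, and Nakayama's lemma gives $\CI(L)=\CI(L')$.
\end{proof}

\section{Applications to the Jones nullity}\label{sec:Jones}

Theorem~\ref{theo:invariance} bounds the Jones nullity from below on a concordance class.
We now show that the bound is attained, by means of a concordance which adds a multiple of a crux polynomial to the bracket.

\subsection{The least nullity in a concordance class}

Consider tangles with four ends.
Let $0$ be the tangle of two horizontal arcs, both directed from left to right, and let $\infty$ be the tangle of two vertical arcs.
Let $T$ be a vertical column of three half twists.
Each of its strands runs from the left side to the right side.
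Let $\Pi$ be the tangle obtained by placing the mirror reflection of $T$ to the right of $T$; this is the $(3,-3)$ pretzel tangle.
As the product of a string link and its reflection, $\Pi$ is concordant to $0$ relative to the boundary.
Its writhe is zero.

\begin{lemma}\label{lem:pretzel}
Put $c=(\delta^2-2)(\delta^2-4)$, so that $\ord c=0$. Then
\[
\br\Pi=\br0+c\,\bigl(\br0-\delta\br\infty\bigr).
\]
\end{lemma}
\begin{proof}
The brackets of the two columns are
\[
(A-A^{-3}+A^{-7})\br0+A^3\br\infty
\quad\text{and}\quad
(A^{-1}-A^3+A^7)\br0+A^{-3}\br\infty.
\]
For horizontal juxtaposition, $\br0$ is the unit and $\br\infty^2=\delta\br\infty$.
In the product, the coefficient of $\br0$ is
\[
(A^4-1+A^{-4})^2=(\delta^2-3)^2=1+c,
\]
and the coefficient of $\br\infty$ is $A^{10}-A^6-A^{-6}+A^{-10}=-\delta c$.
\end{proof}

Let $D$ be a singular diagram which smooths to $L$, with set of double points $X$.
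Replace each double point by a copy of $\Pi$, in such a way that the tangle $0$ corresponds to the oriented smoothing.
The resulting link $L(D)$ is concordant to $L$.
By Lemma~\ref{lem:pretzel},
\begin{equation}\label{eq:insert}
\br{L(D)}=\sum_{Y\subset X}c^{|Y|}\crx(D^Y),
\end{equation}
where, as before, $D^Y$ keeps the double points in $Y$ and smooths the others.

\begin{theorem}\label{theo:minimum}
The least value of $\nul V$ on the concordance class of $L$ is $\ord\CI(L)-1$.
It equals the least order of $V^{(d)}(D)$ over all singular links $D$ which smooth to $L$.
\end{theorem}
\begin{proof}
If $L'$ is concordant to $L$, then $J(L')\in\CI(L')=\CI(L)$.
Hence $\nul V(L')\ge\ord\CI(L)-1$.

Among the diagrams $D$ which smooth to $L$ and satisfy $\ord\crx(D)=\ord\CI(L)$, choose one with the fewest double points.
In \eqref{eq:insert}, the term $Y=X$ has order $\ord\CI(L)$, and all the other terms have larger order.
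So $L(D)$ attains the bound.

The second assertion follows from Lemma~\ref{lem:derivative} and $J=\delta V$.
\end{proof}

As a by-product, the bound of \cite[Proposition~1]{Eisermann} for ribbon surfaces needs no hypothesis on critical points.

\begin{corollary}
If $L$ bounds a compact surface $F\subset B^4$ without closed components, orientable or not, then $\nul V(L)\ge\chi(F)-1$.
\end{corollary}
\begin{proof}
In normal form, read inwards from $L$, the surface has $k$ births, $s$ saddles and $m$ deaths.
As in Lemma~\ref{lem:zigzag}, we may assume that the first $k$ saddles produce a link $L'$ with $L\le L'$.
This link is obtained from $O^m$ by $s-k$ band surgeries.
Hence
\[
\delta^{s-k}\CI(L)=\delta^{s-k}\CI(L')\subset\CI(O^m)=\delta^mR,
\]
and $\ord J(L)\ge m-s+k=\chi(F)$.
\end{proof}

\subsection{A closed braid on three strands}

Let $\chi_1$ be the character of the Temperley--Lieb algebra on three strands with $\chi_1(e_i)=0$.
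Let $\chi_2$ be the trace of the representation
\[
e_1\mapsto\begin{pmatrix}\delta&1\\0&0\end{pmatrix},\qquad
e_2\mapsto\begin{pmatrix}0&0\\1&\delta\end{pmatrix},
\]
which is absolutely irreducible over $\mathbb Q(A)$.
The bracket of the closure $\widehat x$ of an element $x$ is
\begin{equation}\label{eq:closure}
\br{\widehat x}=(\delta^3-2\delta)\chi_1(x)+\delta\chi_2(x),
\end{equation}
as one checks on the basis $1,e_1,e_2,e_1e_2,e_2e_1$.

\begin{theorem}\label{theo:example}
Let $L$ be the closure of $\beta=(\sigma_1\sigma_2)^6\sigma_1^{-12}$.
Let $D$ be obtained by appending to $\beta$ a double point between the second and third strands, and put $L'=L(D)$.
Then $L$ and $L'$ are concordant links with three components, and
\[
\nul V(L)=2,\qquad\nul V(L')=1.
\]
For each $k\ge1$, the Jones nullity takes all the values $k,\dots,2k$ on the concordance class of a connected sum of $k$ copies of $L$.
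\end{theorem}
\begin{proof}
The braid $\beta$ is pure and has exponent sum zero.
So $L$ has three components, its diagram has writhe zero, and $\chi_1(\beta)=1$.

In the two-dimensional representation, $\sigma_i$ has eigenvalues $A$ and $-A^{-3}$.
The central element $(\sigma_1\sigma_2)^3$ acts as a scalar matrix of determinant $A^{-12}$, so its square acts as $A^{-12}$.
Hence $\beta$ acts as
\[
A^{-24}\Bigl(1+\frac{A^{48}-1}{\delta}\,e_1\Bigr)=t^6+\frac{t^{-6}-t^6}{\delta}\,e_1.
\]
Since $\delta^2=t+2+t^{-1}$, formula \eqref{eq:closure} gives
\begin{align*}
V(L)&=t^6+t+t^{-1}+t^{-6}=t^{-6}(1+t^5)(1+t^7),\\
\br{\widehat{\beta e_2}}&=t^6\delta^2+t^{-6}-t^6.
\end{align*}
In particular, $\nul V(L)=2$.
The crux polynomial of $D$ is
\[
\crx(D)=\delta V(L)-\delta\br{\widehat{\beta e_2}}=\delta\,(t+t^{-1})(1-t^6).
\]
By \eqref{eq:insert}, with $c=(t+t^{-1})(t-2+t^{-1})$, we obtain
\[
V(L')=V(L)+(t+t^{-1})^2(t-2+t^{-1})(1-t^6).
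\]
The second summand has a simple zero at $t=-1$, so $\nul V(L')=1$.

The Jones polynomial is multiplicative under connected sum.
Replacing $j$ of the $k$ summands $L$ by $L'$ therefore gives a concordant link of nullity $2k-j$.
\end{proof}

\begin{remark}
Three components are necessary.
Every generator $\delta^{|B|}\br{L_B}$ with $B\neq\varnothing$ has order at least $2$.
So $\nul V(L)=0$ if and only if $\ord\CI(L)=1$, and this condition is invariant under concordance.
For links with at most two components, it determines the nullity.
\end{remark}

\section{Applications to the \texorpdfstring{$\mathfrak{sl}_N$}{sl(N)} polynomials}\label{sec:slN}

We now fix $N\ge3$.
We again divide a derivative by its cyclotomic factor, but this time we evaluate the quotient at $q=1$.
If $[N]^r$ divides the quotient, then $N^r$ divides this value, and the value is found by counting circles.

\begin{notation}
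Put $P(L)=[N]V_N(L)$ and $\eta=q-q^{-1}$.
At $q=1$, the value of $P$ on an $n$-component link is $N^n$.
Let $\fg=\mathfrak{gl}_N$.
Let $\{x_a\}$ be its basis of matrix units $E_{ij}$, and let $\{x^a\}$ be the dual basis $E_{ji}$ for the trace form.
We write $\tr$ for the trace of an $N\times N$ matrix and $\Tr$ for the trace of an operator on $\fg$ or $\fg\otimes\fg$.
\end{notation}

\subsection{Derivatives along a band}

Let $L=K_1\cup\dots\cup K_n$ be a link, and let $m\ge\max(4,n)$ be an even integer.
In a diagram of $L\sqcup O$, draw an untwisted band $b$ from $K_1$ to $O$, and orient $O$ so that $b$ is coherent.
Choose $b$ so that it passes through points $p_1,\dots,p_{2m}$, in this order starting from $K_1$, with the following properties:
\begin{enumerate}[label=\upshape(\roman*)]
\item it crosses $O$ at $p_1$, and it crosses $K_1$ at $p_{m+1}$;
\item for $2\le i\le n$, it crosses $K_i$ at $p_i$ and at $p_{m+i}$;
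\item for $n<i\le m$, its passages at $p_i$ and $p_{m+i}$ cross each other.
\end{enumerate}
The other crossings of $b$ are arbitrary.
The conditions specify a set $Z$ of $m+n$ \emph{marked crossings} of the band.
For $S\subset Z$, switch over and under at the marked crossings in $S$, and let $L^S$ be the result of surgery along the new band.
Then $L\le L^S$ for every $S$.

Let $\tau$ be the flip of $\fg\otimes\fg$, and put
\[
\Omega=\sum_a\ad x^a\otimes\ad x_a.
\]

\begin{proposition}\label{prop:weight}
There is a polynomial $Q\in\mathbb Z[q^{\pm1}]$ such that
\[
\sum_{S\subset Z}(-1)^{|S|}P(L^S)=\eta^{m+n}Q,\qquad Q(1)=\pm\Tr(\tau\Omega^m).
\]
\end{proposition}
\begin{proof}
The skein relation \eqref{eq:skein} gives the following analogue of Lemma~\ref{lem:derivative}:
\begin{equation}\label{eq:slN-derivative}
P(L_+)-P(L_-)=-q^N\eta\,\bigl(P(L_0)-[N]P(L_-)\bigr).
\end{equation}
Hence every $d$-th derivative of $P$ is divisible by $\eta^d$.
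Up to the sign $(-1)^d$, the value of the quotient at $q=1$ is computed as follows.
At each double point, either take the oriented smoothing, or leave the strands as they are and multiply by $-N$.
Then evaluate each resulting system of $r$ closed curves as $N^r$, and add up.

A marked crossing consists of two or four ordinary crossings.
Their signs add up to zero, because the sides of the band have opposite directions.
Switch these crossings one at a time.
The alternating sum in the statement then becomes a sum of $(m+n)$-th derivatives, one for each choice of an ordinary crossing in every marked crossing.
Each is weighted by the product of the signs of the chosen crossings.
This proves that $Q$ is a Laurent polynomial.
Moreover, at $q=1$ all terms involving a factor $-N$ cancel, since the signs at each marked crossing add up to zero.
Thus $\pm Q(1)$ is the signed sum, over all choices, of $N^r$, where $r$ is the number of curves after the chosen crossings are smoothed.

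We evaluate this sum by matrices, as in \cite{BarNatan}.
A closed curve stands for the trace of the product of the matrices inserted along it.
Smoothing a crossing is the same as inserting $x_a$ and $x^a$ on its two strands and summing over $a$.
Similarly, since $\sum_ax^a\tr(x_ay)=y$ for every matrix $y$, the surgery along $b$ inserts $x^a$ on $K_1$ and $x_a$ on $O$.
We think of the latter matrix as traveling along the band from $K_1$ to $O$.
An insertion on one side of the band multiplies the traveling matrix from the left, and an insertion on the other side multiplies it from the right.
These come with opposite signs.
So a marked crossing with a strand applies $\pm\ad x_a$ to the traveling matrix and inserts $x^a$ on that strand.
A marked crossing of the band with itself applies $\ad x_a$ at one passage and $\pm\ad x^a$ at the other.

Each $K_i$ receives exactly two insertions; for $K_1$, one of them comes from the foot of the band.
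The identity
\[
\sum_{a,a'}\tr(x^ax^{a'})\,x_a\otimes x_{a'}=\sum_ax_a\otimes x^a
\]
pairs the two corresponding indices.
The circle $O$ receives the traveling matrix and the insertion from $p_1$, whose index we call $u$.
Altogether,
\[
Q(1)=\pm\sum_{a_1,\dots,a_m,u}
\tr\Bigl(x^u\cdot\bigl(\ad x^{a_m}\cdots\ad x^{a_1}\,\ad x_{a_m}\cdots\ad x_{a_2}\,\ad x_u\bigr)(x_{a_1})\Bigr).
\]
Now $\ad x_u(x_{a_1})=-\ad x_{a_1}(x_u)$, and $\sum_u\tr(x^u\varphi(x_u))=\Tr\varphi$ for every operator $\varphi$ on $\fg$.
Therefore
\[
Q(1)=\pm\sum_{a_1,\dots,a_m}\Tr\bigl(\ad x^{a_m}\cdots\ad x^{a_1}\,\ad x_{a_m}\cdots\ad x_{a_1}\bigr).
\]
Since $\Tr(\varphi\psi)=\Tr(\tau\circ(\varphi\otimes\psi))$, the sum equals $\Tr(\tau\Omega^m)$.
\end{proof}

\begin{lemma}\label{lem:trace}
For even $m\ge2$,
\[
\Tr(\tau\Omega^m)=(2N)^m+2^{m-1}N^2(N^2-3).
\]
\end{lemma}
\begin{proof}
The operator $\Omega$ annihilates every tensor with a scalar matrix as a factor, so we may replace $\fg$ by $\mathfrak{sl}_N$.
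The Casimir element $\sum_ax^ax_a$ acts on the irreducible module of highest weight $\lambda$ by
\[
C_\lambda=\sum_i\lambda_i(\lambda_i+N+1-2i).
\]
On the adjoint module this is $2N$.
Hence $\Omega$ acts as $C_\lambda/2-2N$ on a summand of highest weight $\lambda$.
The decomposition of the tensor square of the adjoint module is classical \cite[Chapter~9]{Cvitanovic}:
\[
\begin{array}{l|c|c|c}
\text{highest weight}&\text{dimension}&\tau&\Omega\\\hline
0&1&+1&-2N\\
(1,0,\dots,0,-1)&N^2-1&+1&-N\\
(2,0,\dots,0,-2)&N^2(N-1)(N+3)/4&+1&2\\
(1,1,0,\dots,0,-1,-1)&N^2(N+1)(N-3)/4&+1&-2\\
(1,0,\dots,0,-1)&N^2-1&-1&-N\\
(2,0,\dots,0,-1,-1)\text{ and its dual}&(N^2-1)(N^2-4)/4\text{ each}&-1&0
\end{array}
\]
The fourth row is absent if $N=3$, where its dimension formula gives zero.
The two adjoint summands cancel in the trace.
The dimensions in the third and fourth rows add up to $N^2(N^2-3)/2$, and the formula follows.
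\end{proof}

\subsection{Nullities and ribbon links}

\begin{lemma}\label{lem:divide}
If $[N]^r$ divides $P(L^S)$ for every $S\subset Z$, then $N^r$ divides
\[
W_m\coloneqq(2N)^m+2^{m-1}N^2(N^2-3).
\]
\end{lemma}
\begin{proof}
By Proposition~\ref{prop:weight}, $[N]^r$ divides $\eta^{m+n}Q$.
Since $[N]$ does not vanish at $q=\pm1$, it is prime to $\eta$ in $\mathbb Q[q^{\pm1}]$.
It is also monic, so $[N]^r$ divides $Q$ in $\mathbb Z[q^{\pm1}]$.
Set $q=1$ and use Lemma~\ref{lem:trace}.
\end{proof}

\begin{theorem}\label{theo:slN}
Let $N$ be an odd prime.
Every link $L$ admits a link $L'$ with $L\le L'$ and
\[
\nul V_N(L')\le\begin{cases}1&\text{if }N\ge5,\\2&\text{if }N=3.\end{cases}
\]
If $N\ge5$, the least value of $\nul V_N$ on the concordance class of $L$ is $0$ when $\Delta_L(e^{2\pi i/N})\neq0$ and $1$ otherwise.
\end{theorem}
\begin{proof}
Recall that $m\ge4$.
If $N\ge5$, then
\[
W_m\equiv-3\cdot2^{m-1}N^2\not\equiv0\pmod{N^3}.
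\]
If $N=3$, then $W_m=6^m+27\cdot2^m$ is not divisible by $3^4$.
By Lemma~\ref{lem:divide}, some $P(L^S)$ is not divisible by $[N]^3$ in the first case, or by $[N]^4$ in the second.
Since $P=[N]V_N$, the link $L'=L^S$ satisfies the inequality.

At $q=e^{\pi i/N}$, we have $q^N=-1$, and \eqref{eq:skein} becomes the Alexander--Conway relation.
So $\nul V_N(L)=0$ if and only if $\Delta_L(e^{2\pi i/N})\neq0$.
For a Seifert matrix $\theta$ of $L$ and $\omega=e^{2\pi i/N}$, this says that the matrix
\[
(1-\omega)\theta+(1-\bar\omega)\theta^{\mathsf T}
\]
has nullity zero.
As $N$ is prime, the nullity of this matrix is a concordance invariant by Tristram's theorem \cite{Tristram}.
The last assertion follows.
\end{proof}

\begin{corollary}\label{cor:ribbon}
Let $N\ge3$ be an integer.
Suppose that $n\ge4$, or that $n=3$ and $N$ does not divide $24$.
Then there is an $n$-component ribbon link whose $\mathfrak{sl}_N$ polynomial is not divisible by $[N]^{n-1}$.
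\end{corollary}
\begin{proof}
Take $m=4$ and $L=O^n$, with $n=3$ or $4$.
Each $L^S$ is obtained from $O^{n+1}$ by one band joining two components, so it is a ribbon link.
We have
\[
W_4=24N^2(N^2-1).
\]
If every $V_N(L^S)$ is divisible by $[N]^{n-1}$, then Lemma~\ref{lem:divide} shows that $N^{n-2}$ divides $24$.
For $n=3$, this is excluded by the hypothesis.
For $n=4$, it is impossible because $N\ge3$.
For $n>4$, add split unknots to a four-component example; each of them multiplies the polynomial by $[N]$.
\end{proof}

\begin{remark}\label{rem:open}
For $n=2$, the divisibility in Question~\ref{Q:slN} does hold for every $N$.
Indeed, the Alexander polynomial of a two-component ribbon link vanishes, so $V_N$ vanishes at all roots of $[N]$, and these are simple.
For prime $N$, the only pair left undecided is therefore $(N,n)=(3,3)$.
More generally, suppose that $\Delta_L(e^{2\pi i/3})=0$.
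Then the least value of $\nul V_3$ on the concordance class of $L$ is $1$ or $2$, and we have no criterion for deciding which.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BarNatan}
D.~Bar-Natan.
On the Vassiliev knot invariants.
\emph{Topology}, 34:423--472, 1995.

\bibitem{Birman}
J.~S. Birman.
On the Jones polynomial of closed $3$-braids.
\emph{Invent. Math.}, 81:287--294, 1985.

\bibitem{BirmanLin}
J.~S. Birman and X.-S. Lin.
Knot polynomials and Vassiliev's invariants.
\emph{Invent. Math.}, 111:225--270, 1993.

\bibitem{Cvitanovic}
P.~Cvitanovi\'c.
\emph{Group Theory: Birdtracks, Lie's, and Exceptional Groups}.
Princeton University Press, 2008.

\bibitem{REU}
M.~du~Preez, B.~Silva, E.~Yu, and S.~Gong.
Connections between common slice obstructions and the Eisermann ribbon obstruction.
REU report, Texas A\&M University, 2025.

\bibitem{Eisermann}
M.~Eisermann.
The Jones polynomial of ribbon links.
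\emph{Geom. Topol.}, 13:623--660, 2009. arXiv:0802.2287.

\bibitem{GL}
S.~Garoufalidis and J.~Levine.
Concordance and $1$-loop clovers.
\emph{Algebr. Geom. Topol.}, 1:687--697, 2001.

\bibitem{HKS}
K.~Habiro, T.~Kanenobu, and A.~Shima.
Finite type invariants of ribbon $2$-knots.
In \emph{Low-dimensional topology (Funchal, 1998)}, Contemp. Math. 233, pages 187--196. Amer. Math. Soc., 1999.

\bibitem{Jones}
V.~F.~R. Jones.
Hecke algebra representations of braid groups and link polynomials.
\emph{Ann. of Math.}, 126:335--388, 1987.

\bibitem{Kauffman}
L.~H. Kauffman.
State models and the Jones polynomial.
\emph{Topology}, 26:395--407, 1987.

\bibitem{KSS}
A.~Kawauchi, T.~Shibuya, and S.~Suzuki.
Descriptions on surfaces in four-space, I. Normal forms.
\emph{Math. Sem. Notes Kobe Univ.}, 10:75--125, 1982.

\bibitem{Tristram}
A.~G. Tristram.
Some cobordism invariants for links.
\emph{Proc. Cambridge Philos. Soc.}, 66:251--264, 1969.

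\bibitem{Yoshida}
J.~Yoshida.
Decomposition of the first Vassiliev derivative of Khovanov homology and its application.
arXiv preprint, July 2020.

\end{thebibliography}

\end{document}
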